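# A short proof of approximate v-representability for ground and excited states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garrigue proved that, for every $k$, every admissible density is a limit of densities of $k$-th bound mixed states. We give a short proof. We enlarge the target density by a factor $1+2\varepsilon$ and maximize Lieb's dual functional over a box of nonnegative potentials. The enlargement forces the maximizer to bind, and the minimax theorem then produces the state together with an error bound. No discretization, eigenvalue perturbation theory or exhaustion by bounded domains is needed.

## 1. The theorem

Let $\Omega\subset\mathbb R^d$ be open and connected. Let $w\ge0$ be an even function in $(L^p+L^\infty)(\mathbb R^d)$, where $p=1$ if $d=1$, $p>1$ if $d=2$, and $p=d/2$ if $d\ge3$. Potentials $u,v$ are real, and bounded unless stated otherwise. On $\bigwedge^N L^2(\Omega)$ consider

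$$H(v)=\sum_{j=1}^N\bigl(-\Delta_j+v(x_j)\bigr)+W,\qquad W=\sum_{i<j}w(x_i-x_j).$$

Its form domain $\mathcal Q$ consists of the antisymmetric functions in $H^1_0(\Omega^N)$. For $k\ge0$ put

$$E_k(v)=\inf_{\substack{L\subset\mathcal Q\\ \dim L=k+1}}\ \max_{\substack{\Psi\in L\\ \|\Psi\|=1}}\langle\Psi,H(v)\Psi\rangle,\qquad \Sigma(v)=\inf\sigma_{\rm ess}(H(v)).$$

A *state* is an operator $\Gamma\ge0$ of trace one with $\mathcal E(\Gamma):=\operatorname{Tr}H(0)\Gamma<\infty$. Its density is defined by $\int u\rho_\Gamma=\operatorname{Tr}\sum_ju(x_j)\Gamma$. We put $\mathcal E_v(\Gamma)=\mathcal E(\Gamma)+\int v\rho_\Gamma$, and write $\Gamma\perp A$ if $\Gamma$ vanishes on the subspace $A$.

A *$k$-th eigenstate* of $v$ is a state with range in $\ker(H(v)-E_k(v))$. It is a *$k$-th bound state* if also $E_k(v)<\Sigma(v)$. Lieb's functional [L1, L2] is

$$F_k(\rho)=\sup_{\substack{A\subset\mathcal Q\\ \dim A=k}}\ \inf\{\mathcal E(\Gamma):\Gamma\perp A,\ \rho_\Gamma=\rho\}\in[0,\infty].$$

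The space $\mathfrak S_{1,1}$ has norm $\operatorname{Tr}|D\Gamma D|$, where $D=(1-\Delta)^{1/2}$. Let $q_*=d/(d-2)$ if $d\ge3$, and $q_*=\infty$ otherwise.

**Theorem 1.** *Let $k\ge0$. Let $\rho>0$ a.e. in $\Omega$, with $\int\rho=N$ and $\sqrt\rho\in H^1_0(\Omega)$, and write $F=F_k(\rho)$. There are compactly supported $v_n\in L^\infty(\Omega)$ with $k$-th bound states $\Gamma_n$ such that the following hold.*

**(a)** *$\rho_{\Gamma_n}\to\rho$ in $L^q(\Omega)$ for every $1\le q<q_*$.*

**(b)** *$\mathcal E(\Gamma_n)\le F$, unless $F=E_k(0)=\Sigma(0)$. In that threshold case $\mathcal E(\Gamma_n)\le F+1/n$, and in addition $v=0$ has a $k$-th eigenstate with density exactly $\rho$ and energy exactly $F$.*

**(c)** *If $k=0$, then $\mathcal E(\Gamma_n)\to F$ and $\sqrt{\rho_{\Gamma_n}}\to\sqrt\rho$ in $H^1$. A subsequence of $\Gamma_n$ converges in $\mathfrak S_{1,1}$ to a minimizer for $F_0(\rho)$.*

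**(d)** *If $d=1$ and $w=0$, the $\Gamma_n$ can be chosen pure.*

This is the main theorem of Garrigue [G1, Corollaries 3.6 and 3.7]. The densities allowed here are $L^1$-dense among all nonnegative functions of integral $N$, so (a) and (d) give his density statement for pure states.

The threshold case never occurs when $\Omega$ is bounded or $\Omega=\mathbb R^d$. It is not singled out in [G1], but it has to be. If eigenstates at the bottom of the essential spectrum count as bound states, then (b) gives the statement of [G1] verbatim, with $v_n=0$ in that case. If they do not, the exact energy inequality can fail there (Example 2).

### Previous work

For $k=0$, Lieb [L1] proved approximate representability using the Bishop–Phelps theorem. For $k\ge1$, the only proof I know is that of [G1]. It has four stages:

1. Discretize the potentials and prove that the discrete dual problem is coercive.
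2. Derive optimality conditions from formulas for the one-sided derivatives of degenerate eigenvalues [G3].
3. Pass from discrete moment constraints to the continuum.
4. Replace the Dirichlet walls of bounded subdomains by deep wells. This stage is only sketched.

Ehrlacher and Nenna [EN] extended the moment approximation in the ground-state case.

### What is new

The approximation statement is proved completely in Section 3, from two short lemmas and one inequality, (6). None of the four stages is used. The new idea is to aim at $(1+2\varepsilon)\rho$ with nonnegative potentials, which gives a spectral gap directly on $\Omega$. Section 4 proves the supplements (b)–(d).

The proof also gives more than [G1]:

- It needs no boundary regularity and covers a larger range of $q$.
- It gives an explicit rate, (7).
- It does not need $F<\infty$. The energy bound is the source of compactness in [G1], but $F$ can be infinite (Example 1).

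Section 5 recovers the well-posedness theorem for the discretized problem [G1, Theorem 3.5], although Theorem 1 no longer depends on it.

The dual functional and the device of fixing $A$ come from Lieb [L1, L2]. Optimizing an eigenvalue over an $L^\infty$ box is familiar in spectral geometry; see [GNS]. The trial orbitals are those of Harriman [H] and Lieb [L1].

## 2. Standard facts

We use the Sobolev and Rellich theorems, Weyl's theorem on the essential spectrum, and the Hoffmann-Ostenhof inequality $\|\nabla\sqrt{\rho_\Gamma}\|_2^2\le\mathcal E(\Gamma)$ [HO]. We also use the following classical result.

**Minimax theorem** [K, F]. *Let $X$ be a nonempty convex set and $Y$ a nonempty compact convex subset of a Hausdorff topological vector space. If $f:X\times Y\to\mathbb R$ is affine in each variable and continuous in the second, then $\inf_X\max_Yf=\max_Y\inf_Xf$.*

If $\dim A\le k$, every $(k+1)$-dimensional space contains a unit vector orthogonal to $A$. Hence

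$$\inf_{\Gamma\perp A}\mathcal E_v(\Gamma)\le E_k(v).\tag{1}$$

Let $A_v\subset\mathcal Q$ be the spectral subspace of $H(v)$ for $(-\infty,E_k(v))$. Then $\dim A_v\le k$, and by the spectral theorem

$$\Gamma\perp A_v\ \Longrightarrow\ \mathcal E_v(\Gamma)\ge E_k(v),\quad\text{with equality exactly for $k$-th eigenstates.}\tag{2}$$

Taking $A\supset A_v$ in the definition of $F$ gives

$$E_k(v)\le F+\int v\rho.\tag{3}$$

## 3. The approximation

**Lemma 1.** *Let $\mathcal C\subset L^\infty(\Omega)$ be nonempty, convex and weak-$*$ compact, and let $\sigma\in L^1(\Omega)$ be real. Put*

$$J(u)=E_k(u)-\int u\sigma,\qquad \Phi(\Gamma)=\mathcal E(\Gamma)+\max_{u\in\mathcal C}\int u(\rho_\Gamma-\sigma).$$

*Then $J$ attains its maximum on $\mathcal C$, and every maximizer $v$ satisfies*

$$\inf_{\Gamma\perp A}\Phi(\Gamma)\le J(v)\qquad\text{whenever }\dim A\le k.\tag{4}$$

*If $E_k(v)<\Sigma(v)$, then $v$ has a $k$-th bound state $\Gamma$ with $\Phi(\Gamma)\le J(v)$.*

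*Proof.* On a fixed finite-dimensional $L\subset\mathcal Q$, the matrix of $H(u)$ is weak-$*$ continuous in $u$, and so is its largest eigenvalue. Thus $E_k$ is an infimum of continuous functions. So $J$ is upper semicontinuous and attains its maximum. By the minimax theorem and (1),

$$\inf_{\Gamma\perp A}\Phi(\Gamma)=\max_{u\in\mathcal C}\ \inf_{\Gamma\perp A}\Bigl(\mathcal E_u(\Gamma)-\int u\sigma\Bigr)\le J(v).$$

Now suppose $E_k(v)<\Sigma(v)$, and choose $\Gamma_n\perp A_v$ with $\Phi(\Gamma_n)\le J(v)+1/n$. Taking $u=v$ in $\Phi$ and using (2) gives $\mathcal E_v(\Gamma_n)\to E_k(v)$.

The projection $P$ onto $\ker(H(v)-E_k(v))$ has finite rank, and $H(v)\ge E_k(v)+\gamma(1-P)$ on $A_v^\perp$ for some $\gamma>0$. Therefore, by Cauchy–Schwarz,

$$\operatorname{Tr}|\Gamma_n-P\Gamma_nP|\le2\bigl(\operatorname{Tr}(1-P)\Gamma_n\bigr)^{1/2}\to0.$$

So a subsequence converges in trace norm to a state $\Gamma=P\Gamma P$. Along it, $\rho_{\Gamma_n}\to\rho_\Gamma$ in $L^1$ and $\mathcal E_v(\Gamma_n)\to E_k(v)=\mathcal E_v(\Gamma)$. Hence $\Phi(\Gamma)=\lim\Phi(\Gamma_n)\le J(v)$. ∎

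**Lemma 2.** *For every $\varepsilon>0$ there is $S\in[0,\infty)$ such that*

$$E_k(u)\le S+(1+\varepsilon)\int u\rho\qquad\text{for all bounded }u\ge0.\tag{5}$$

*Proof.* Extend $\rho$ by zero and write $x=(t,x')\in\mathbb R\times\mathbb R^{d-1}$. Since $\rho\in W^{1,1}(\mathbb R^d)$, the marginal $b(t)=N^{-1}\int\rho(t,x')\,dx'$ lies in $W^{1,1}(\mathbb R)\subset L^\infty$. So $\theta(t)=\int_{-\infty}^tb$ is Lipschitz, and the orbitals

$$\sqrt{\rho(x)/N}\;e^{2\pi i\ell\theta(t)},\qquad \ell\in\mathbb Z,$$

lie in $H^1_0(\Omega)$. The substitution $s=\theta(t)$ shows that they are orthonormal. Disjoint groups of $N$ orbitals give orthonormal Slater determinants $\Psi_1,\Psi_2,\ldots\in\mathcal Q$, each with density $\rho$.

Choose $m>k$ with $m/(m-k)\le1+\varepsilon$. The matrix $(\langle\Psi_i,H(u)\Psi_j\rangle)_{i,j\le m}$ is positive semidefinite, and its $m-k$ largest eigenvalues are at least $E_k(u)$. Taking its trace gives

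$$(m-k)E_k(u)\le\sum_{j\le m}\langle\Psi_j,H(0)\Psi_j\rangle+m\int u\rho.\qquad∎$$

### Proof of Theorem 1(a)

Fix $0<\varepsilon\le1$, take $S$ from Lemma 2, and put $\sigma=(1+2\varepsilon)\rho$. Choose $M\ge3(S+1)/\varepsilon$, and then a compact set $K\subset\Omega$ so large that

$$\delta:=M\int_{\Omega\setminus K}\sigma\le1.$$

Let $v$ maximize $J(u)=E_k(u)-\int u\sigma$ over the box

$$\mathcal C=\{u:\ M\mathbf 1_{\Omega\setminus K}\le u\le M\}.$$

**The maximizer binds.** By (5),

$$-1\le J(M\mathbf 1_{\Omega\setminus K})\le J(v)\le S-\varepsilon\int v\rho.$$

Thus $\int v\rho\le(S+1)/\varepsilon$, and (5) gives $E_k(v)\le S+2(S+1)/\varepsilon<M$. On the other hand,

$$H(v)\ge-\Delta+M-M\mathbf 1_{K^N},$$

and the last term is relatively compact. Hence $\Sigma(v)\ge M>E_k(v)$.

**The error bound.** Lemma 1 gives a $k$-th bound state $\Gamma$ of $v$ with $\Phi(\Gamma)\le J(v)$. It is also a $k$-th bound state of $v-M$, which is supported in $K$.

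Put $g=(\rho_\Gamma-\sigma)_+$. In the definition of $\Phi$, take $u=M$ on $\{g>0\}\cup(\Omega\setminus K)$ and $u=0$ elsewhere. This gives

$$\boxed{\ \mathcal E(\Gamma)+M\|g\|_1\le J(v)+\delta\le S+1.\ }\tag{6}$$

**The limit.** Keep $\varepsilon$ fixed. Since $0\le g\le\rho_\Gamma$, the bound (6) and the Hoffmann-Ostenhof and Sobolev inequalities bound $\|g\|_s$ for each $1\le s<q_*$, independently of $M$ and $K$. Also $\|g\|_1\le(S+1)/M$. By interpolation, $\|g\|_q\to0$ as $M\to\infty$ for each $1\le q<q_*$, uniformly in $K$.

Now take $\varepsilon=1/n$ and exponents $q_n\uparrow q_*$, and choose $M=M_n$ so that $\|g_n\|_1+\|g_n\|_{q_n}\le1/n$. For every $1\le q<q_*$,

$$(\rho_{\Gamma_n}-\rho)_+\le\frac2n\rho+g_n\to0\quad\text{in }L^q.$$

The function $(\rho-\rho_{\Gamma_n})_+$ has the same integral as $(\rho_{\Gamma_n}-\rho)_+$, and it is dominated by $\rho\in L^q$. So it too tends to zero in $L^q$. ∎

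**A rate.** If $F<\infty$, then (3) allows $S=F$. Given $M\ge3(F+1)$, take $\varepsilon=3(F+1)/M$. We obtain a compactly supported potential with values in $[-M,0]$ and a $k$-th bound state with

$$\|\rho_\Gamma-\rho\|_1\le4\varepsilon N+2\|g\|_1\le\frac{(12N+2)(F+1)}{M}.\tag{7}$$

The functional $F$ is finite if $k=0$ or $N\ge2$. Indeed, in these cases every unit vector in the span of the determinants $\Psi_1,\dots,\Psi_{k+1}$ of Lemma 2 has density $\rho$, and one such vector is orthogonal to any given $A$.

## 4. The supplements

We need the usual compactness argument of density functional theory (compare [L1]), applied to $\Gamma^{1/2}$.

**Lemma 3.** *Let $\Gamma_n$ be states with bounded energies $\mathcal E(\Gamma_n)$ and with densities tight in $\mathbb R^d$. A subsequence converges in trace norm to a state $\Gamma$, and along it $\mathcal E(\Gamma)\le\liminf\mathcal E(\Gamma_n)$.*

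*If along this subsequence $\mathcal E(\Gamma_n)\to\mathcal E(\Gamma)$, and $\rho_\Gamma>0$ a.e., then also $\Gamma_n\to\Gamma$ in $\mathfrak S_{1,1}$ and $\sqrt{\rho_{\Gamma_n}}\to\sqrt{\rho_\Gamma}$ in $H^1$.*

*Proof.* Let $T_n(X,Y)$ be the kernel of $\Gamma_n^{1/2}$. Each one-particle marginal of $|T_n|^2$ is $\rho_{\Gamma_n}/N$, and

$$1+2\mathcal E(\Gamma_n)=\iint|\nabla T_n|^2+\bigl(1+W(X)+W(Y)\bigr)|T_n|^2.$$

The right side is the square of an equivalent Hilbert norm on $H^1_0(\Omega^{2N})$. By tightness and Rellich's theorem, a subsequence converges to some $T$, weakly in this space and strongly in $L^2$. The operator $T$ is positive, and $\Gamma=T^2$ has the first two properties.

If the energies converge, so do the norms, and $T_n\to T$ in $H^1$. Then $DT_n\to DT$ in Hilbert–Schmidt norm, so $D\Gamma_nD\to D\Gamma D$ in trace norm.

Finally, put $f_n(x)=\sqrt N\,T_n(x,\cdot)\in L^2(\Omega^{2N-1})$, and define $f$ likewise from $T$. Then

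$$\sqrt{\rho_{\Gamma_n}}=\|f_n\|,\qquad \nabla\sqrt{\rho_{\Gamma_n}}=\operatorname{Re}\bigl\langle f_n/\|f_n\|,\nabla f_n\bigr\rangle,$$

with the quotient set to zero where $f_n=0$. We have $\nabla f_n\to\nabla f$ in $L^2$. Since $f\ne0$ a.e., the quotients converge to $f/\|f\|$ locally in measure. Dominated convergence finishes the proof. ∎

### Proof of (b)

By (3), $F\ge E_k(0)$. In Section 3, $K$ is chosen last, so $\delta$ can be as small as we like. By (3) and (6),

$$\mathcal E(\Gamma)\le J_*+\delta,\qquad J_*:=\max_{0\le u\le M}J(u)\le F.$$

The maximum is attained by Lemma 1, and does not depend on $K$. Taking $\delta\le1/n$ always gives $\mathcal E(\Gamma_n)\le F+1/n$. If $F=\infty$ there is nothing more to prove.

Suppose $E_k(0)<F<\infty$. Then $J(0)<F$, and $J(u)\le F-2\varepsilon\int u\rho<F$ for every other $u\ge0$. So $J_*<F$, and we take $\delta\le F-J_*$.

Suppose $F=E_k(0)$. Apply Lemma 1 with $\sigma=\rho$ and $\mathcal C=\{|u|\le1\}$. By (3), $v=0$ is a maximizer, so (4) reads

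$$\inf_{\Gamma\perp A_0}\bigl(\mathcal E(\Gamma)+\|\rho_\Gamma-\rho\|_1\bigr)\le E_k(0).$$

By (2), a minimizing sequence has densities tending to $\rho$ in $L^1$ and energies tending to $E_k(0)$. Lemma 3 and (2) give a $k$-th eigenstate $\Gamma$ of $v=0$ with density $\rho$ and energy $F$. Outside the threshold case it is a bound state, and we use the constant sequence $v_n=0$, $\Gamma_n=\Gamma$. ∎

In particular, the threshold case requires $\Sigma(0)$ to be an eigenvalue of $H(0)$. For bounded $\Omega$ this is impossible because $\Sigma(0)=\infty$. On $\mathbb R^d$ it is impossible because the centre of mass moves freely, so $H(0)$ has no eigenvalues.

### Proof of (c)

Here $F<\infty$, so by (a) and (b) Lemma 3 applies to any subsequence of $\Gamma_n$. The limit $\Gamma$ has density $\rho$, whence

$$F\le\mathcal E(\Gamma)\le\liminf\mathcal E(\Gamma_n)\le\limsup\mathcal E(\Gamma_n)\le F.$$

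Thus $\Gamma$ is a minimizer and the second part of Lemma 3 applies. Since the initial subsequence was arbitrary, the energies and the functions $\sqrt{\rho_{\Gamma_n}}$ converge along the whole sequence. ∎

### Proof of (d)

Let $\Gamma$ be a $k$-th eigenstate of $v$. The eigenvalues of $h=-d^2/dx^2+v$ on the interval $\Omega$ are simple. Indeed, the Wronskian of two eigenfunctions with the same eigenvalue is constant. It vanishes by the Dirichlet condition, or by integrability if $\Omega=\mathbb R$.

The space $\ker(H(v)-E_k(v))$ has an orthonormal basis of Slater determinants $\Psi_I$ of eigenfunctions of $h$. The continuous spectrum of $h$ contributes nothing, because a convolution with a nonatomic spectral measure is nonatomic.

Two distinct determinants of equal energy differ in at least two orbitals, since the eigenvalues of $h$ are simple. So every operator $\sum_ju(x_j)$ has a diagonal matrix in this basis. The normalized eigenfunction

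$$\Psi=\sum_I\langle\Psi_I,\Gamma\Psi_I\rangle^{1/2}\,\Psi_I$$

therefore has the same density as $\Gamma$. It also has the same energy $\mathcal E=E_k(v)-\int v\rho_\Gamma$. The proof of (c) used only (a) and (b), so this replacement preserves all the assertions. ∎

## 5. The discretized dual problem

Let $(\alpha_i)_{i\in I}$ be a finite or countable nonnegative partition of unity on $\Omega$. Suppose $\alpha_i=1$ on a ball $B_i\subset\Omega$ of a fixed radius $R$. Let $r_i>0$ with $\sum r_i=N$. For real sequences $z$ with $\sum|z_i|r_i<\infty$, put

$$V_z=\sum z_i\alpha_i,\qquad G(z)=E_k(V_z)-\sum z_ir_i,\qquad c=-E_k(0)/N.$$

If $I$ is infinite, $V_z$ may be unbounded, and we consider those $z$ for which $E_k(V_z)$ is defined. Define $F_k^\alpha(r)$ like $F_k(\rho)$, with $\rho_\Gamma=\rho$ replaced by the moment conditions $\int\alpha_i\rho_\Gamma=r_i$.

**Theorem 2** (compare [G1, Theorem 3.5]).

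**(i)** *Suppose $E_k(V_z)=0$, and put $a=\sum_{z_i\ge c}r_i$ and $b=\sum_{z_i<c}r_i$. Then*

$$G(z)\le c_R-\min(1,a/b)\sum|z_i-c|r_i,$$

*where $c_R$ is independent of $z$ and $r$, and $a/0=\infty$.*

**(ii)** *If $I$ is finite, $G$ is coercive on $\{E_k(V_z)=0\}$ and has a maximizer.*

**(iii)** *If also $\Omega$ is bounded and $z$ is a maximizer, then $V_z$ has a $k$-th bound state $\Gamma$ with moments $r$ and $\mathcal E(\Gamma)=G(z)=F_k^\alpha(r)$. If moreover $k=0$ and $p>\max(2d/3,2)$, the maximizer is unique up to a constant.*

In [G1] uniqueness is stated without assuming $\Omega$ bounded. It can fail in that generality (Example 3).

*Proof.* (i) Fix a $(k+1)$-dimensional space of antisymmetric test functions supported in $B(0,R)^N$. Translating it into $B_i^N$ gives $E_k(V_z)\le c_R+Nz_i$ for every $i$. So $m=\inf z_i$ is finite, and

$$G(z)\le c_R-\sum(z_i-m)r_i.$$

This bound also appears in a remark in [G1, §6.3].

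Monotonicity of $E_k$ gives $m\le c\le\sup z_i$. Put $Z_\pm=\sum(z_i-c)_\pm r_i$. Since $Z_-\le b(c-m)$,

$$\sum(z_i-m)r_i=Z_+-Z_-+(a+b)(c-m)\ge Z_++a(c-m)\ge\min(1,a/b)(Z_++Z_-).$$

(ii) Now $c\le\max z_i$, so $a\ge\min r_i$ and (i) gives coercivity. Since $G$ is continuous and unchanged by adding a constant to $z$, it has a maximizer.

(iii) Fix $A\subset\mathcal Q$ of dimension $k$. Apply (4) with $\sigma=\sum r_i\mathbf 1_{B_i}/|B_i|$ and $\mathcal C=\{V_y:\max|y_i|\le t\}$. This gives

$$\inf_{\Gamma\perp A}\Bigl(\mathcal E(\Gamma)+t\sum_i\Bigl|\int\alpha_i\rho_\Gamma-r_i\Bigr|\Bigr)\le G(z).$$

Let $t\to\infty$. Lemma 3 yields $\Gamma_A\perp A$ with moments $r$ and $\mathcal E(\Gamma_A)\le G(z)$. Hence $F_k^\alpha(r)\le G(z)$.

Now take $A\supset A_{V_z}$. By (2), every $\Gamma\perp A$ with moments $r$ has $\mathcal E(\Gamma)\ge G(z)$, with equality only for $k$-th eigenstates. So $F_k^\alpha(r)=G(z)$, and $\Gamma=\Gamma_A$ is the required state.

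For uniqueness we use unique continuation, as [G1] does: if $p>\max(2d/3,2)$ and $V$ is bounded, an eigenfunction of $H(V)$ cannot vanish on a nonempty open subset of the connected set $\Omega^N$. This is [G2, Corollary 1.4], which is stated on $\mathbb R^{dN}$ and proved by a local Carleman estimate. We use it nowhere else.

Let $k=0$ and let $y$ be another maximizer. Then $\mathcal E_{V_y}(\Gamma)=G(y)+\sum y_ir_i=E_0(V_y)$. So $H(V_y)$ and $H(V_z)$ share a ground-state eigenfunction. Subtracting the two equations on $B_i^N$ gives $N(y_i-z_i)=E_0(V_y)-E_0(V_z)$ for every $i$. ∎

## 6. Three examples

These examples justify the remarks made about the statements. The proofs above do not use them.

**Example 1: $F$ can be infinite.** Let $N=d=1$ and $k\ge1$. Choose $x_0$ with $\rho(x_0)>0$, and put $u_h=-h^{-2}\mathbf 1_{(x_0,x_0+h)}$. Every two-dimensional subspace of $\mathcal Q$ contains a unit vector with $\psi(x_0)=0$, and this vector satisfies $\int|u_h||\psi|^2\le\frac12\|\psi'\|_2^2$. So $E_k(u_h)\ge0$. By (3),

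$$F\ge h^{-2}\int_{x_0}^{x_0+h}\rho\to\infty\qquad(h\to0).$$

**Example 2: the threshold case cannot be removed.** Let $N=1$ and $k=0$. For $R\ge1$ consider the Lipschitz domain

$$\Omega_R=\bigl(\mathbb R^5\times(-1,1)\bigr)\cup B(0,R)\subset\mathbb R^6,$$

and let $x$ denote the variable in $\mathbb R^5$. The essential spectrum of its Dirichlet Laplacian starts at $\mu=\pi^2/4$, as for the layer. The bottom $\lambda(R)$ of the spectrum is nonincreasing, with $\lambda(1)=\mu$ and $\lambda(R)\to0$ as $R\to\infty$.

Let $R_*=\sup\{R:\lambda(R)=\mu\}$. Then $\lambda(R_*)=\mu$: if $R_*>1$, every test function on $\Omega_{R_*}$ is supported in a smaller $\Omega_R$.

For $R_*<R<a:=R_*+1$ there is a real normalized ground state $\phi_R$. Let $f=\min\{(|x|-a)_+,L\}$. Hardy's inequality in $\mathbb R^5$ and the eigenvalue equation give

$$\frac94\int\frac{f^2\phi_R^2}{|x|^2}\le\int\bigl(|\nabla(f\phi_R)|^2-\lambda(R)f^2\phi_R^2\bigr)=\int|\nabla f|^2\phi_R^2\le1.$$

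Letting $L\to\infty$ gives $\int_{|x|>6a}\phi_R^2\le16/25$. By Rellich's theorem, $\phi_R$ has a nonzero weak $H^1$ limit $\phi$ along a sequence $R\downarrow R_*$. It vanishes a.e. outside $\Omega_{R_*}$, so it lies in $H^1_0(\Omega_{R_*})$. It is an eigenfunction there with eigenvalue at most $\mu$, hence exactly $\mu$. As a ground state it is simple, and we normalize it to be positive with norm one.

For $\Omega=\Omega_{R_*}$ and $\rho=\phi^2$ we have $F=\mu$. The only state with $\mathcal E\le F$ is $|\phi\rangle\langle\phi|$. It is an eigenstate of $v$ only when $v$ is constant, and then $E_0(v)=\Sigma(v)$. So no bound state satisfies $\mathcal E\le F$.

**Example 3: nonuniqueness on an unbounded domain.** Let $\Omega=\mathbb R^3$, $N=1$ and $k=0$. Take disjoint unit balls $B_1,B_2$, and put

$$h=\mathbf 1_{B_1}-\mathbf 1_{B_2},\qquad \alpha_{1,2}=(1\pm h)/2,\qquad r_1=r_2=1/2.$$

Then $G(t,-t)=E_0(th)\le0$ for all $t$. By Hardy's inequality, equality holds for all small $|t|$. All these points are maximizers, and no two differ by a constant.
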